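# Oscillating two-cluster chimera states in the thermodynamic limit of non-locally coupled phase oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a ring of identical phase oscillators with coupling kernel $(1+A\cos x)/2\pi$ and phase lag $\pi/2-\beta$. The oscillation of its two-cluster chimera state was first reported as a finite-size effect. We prove that, for small $\beta$, oscillating two-cluster chimera states exist in the thermodynamic limit itself. The stationary state changes spectral stability at a threshold $A_H(\beta)$ that tends to $1/(\pi-2)$. Oscillating states bifurcate there, although the critical frequency lies inside the essential spectrum. We find their amplitude explicitly to leading order and show that they carry narrow secondary coherent regions.

## 1 Introduction

Large arrays of identical oscillators are a basic model of collective rhythm. When the coupling is non-local, an array can divide into a phase-locked part and a drifting part. Such a pattern is called a chimera state. It is *stationary* if its mean field is constant in a rotating frame, and *oscillating*, or breathing, if the mean field is periodic in that frame.

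Kuramoto and Battogtokh [1] discovered chimera states, and Abrams and Strogatz [2] solved the case of a cosine kernel. Abrams, Mirollo, Strogatz and Wiley [3] found breathing chimeras in two populations and asked whether they also occur in spatial arrays. Using the Ott–Antonsen ansatz [4], Laing [5] obtained them numerically on a heterogeneous ring. Zhu, Li, Zhang and Yang [6] then observed an oscillating chimera with two antiphase clusters, with neither delay nor heterogeneity. From simulations at $A=0.995$ they inferred that the oscillation vanishes as the number of oscillators grows.

Later, Omel'chenko [7] and Xie, Knobloch and Kao [8] constructed stationary multi-cluster states and derived characteristic equations, whose roots were located numerically. Breathing states were computed for exponential kernels [9] and step kernels [10]. For the step kernel, Suda and Okuda identified a Hopf bifurcation, which they could not resolve for phase lags near $\pi/2$ [10], and observed secondary coherent regions [11]. Omel'chenko [12] derived a self-consistency equation for breathing chimeras from a periodic Riccati equation and solved it by numerical continuation. Recent work treats two-cluster states numerically for non-uniform oscillator densities [13].

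We know of no existence proof for a breathing chimera on a ring. The usual Hopf theorem does not apply, because the essential spectrum contains an imaginary interval through zero and the self-consistency equation has square-root singularities.

In this work we give such a proof for the ring model of [6], together with the sharp stability threshold of the stationary state. We start from the linear framework of [7, 8] and the Riccati formulation of [12], which rests on the Möbius structure described in [14].

## 2 Model

With the natural frequency set to zero, the phases obey

$$\partial_t\phi(x,t)=-\int_{-\pi}^{\pi}G(x-x')\sin[\phi(x,t)-\phi(x',t)+\alpha]\,dx',\qquad G(x)=\frac{1+A\cos x}{2\pi},\tag{1}$$

where $0<A\le1$ and $\alpha=\pi/2-\beta$. In the thermodynamic limit, the phase distribution at each $x$ satisfies a continuity equation. The distribution with $n$th moment $\tilde z(x,t)^n$, $|\tilde z|\le1$, is an exact solution when [4, 5, 7]

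$$\partial_t\tilde z=\tfrac12\big(e^{-i\alpha}W-e^{i\alpha}\bar W\tilde z^2\big),\qquad W=Re^{i\Theta}=G*\tilde z .$$

Points with $|\tilde z|=1$ are coherent, and the others are incoherent.

Let $\langle\cdot\rangle$ denote the average over the ring. Put $\tilde z=e^{-i\Delta t}z(x,\tau)$, $\tau=\omega\Delta t$ and $\mu=e^{i\alpha}\Delta/A$, with $\Delta,\omega>0$. Then $R=\Delta|U|$, and

$$\omega\,\partial_\tau z=iz+\tfrac12(U-\bar Uz^2),\tag{2}$$

$$\mu U=A^{-1}\langle z\rangle+\langle z\cos x\rangle\cos x+\langle z\sin x\rangle\sin x.\tag{3}$$

We shall often use the equation $\dot\xi=id\xi+\frac12(r-\bar r\xi^2)$ with constant $d\in\mathbb R$ and $r\in\mathbb C$. It has the equilibrium $\Xi(d,r)=ir\,k(d,|r|)$, where

$$k(d,\rho)=\frac1{d+S}=\frac1\pi\int_{-1}^1\frac{\sqrt{1-c^2}\,dc}{d-c\rho+i0},\qquad S=\sqrt{d^2-\rho^2}.\tag{4}$$

Here $S$ has the sign of $d$ if $|d|\ge\rho$, and is positive imaginary otherwise. We have $|\Xi|\le1$, with equality exactly when $|d|\le|r|$, and $\Xi$ attracts when $|d|<|r|$. Two roots $S,S'$ whose values of $d$ have the same sign lie in a common quadrant. Hence

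$$|k|\le\frac1{\max(|d|,\rho)},\qquad |S-S'|\le\min\Big(|S^2-S'^2|^{1/2},\frac{|S^2-S'^2|}{|S|}\Big).\tag{5}$$

The stationary two-cluster state [6–8] has $U=u:=q\cos x$ with $q>1$. Write $\epsilon^2=q^2-1$ and

$$\eta=e-is,\qquad e=(u^2-1)_+^{1/2},\qquad s=(1-u^2)_+^{1/2}.$$

Its profile is $z_q=\Xi(1,u)=u/(\eta-i)$, so that $z_q^2=(\eta+i)/(\eta-i)$. Define

$$\mu_q=\Big\langle\frac{\cos^2x}{\eta-i}\Big\rangle=\frac{i+\langle\eta\rangle}{q^2},\qquad \sigma=\Big\langle\frac1{\eta-i}\Big\rangle,\qquad \mathcal A=\frac{\sigma}{2\mu_q}.\tag{6}$$

Equation (3) becomes $\mu=\mu_q$, that is, $\arg\mu_q=\alpha$ and $\Delta=A|\mu_q|$.

## 3 Results

We use the constants

$$m=1-\frac2\pi,\qquad A_c=\frac1{\pi-2}\approx0.876,\qquad c_0=\frac{4-\pi}{2(\pi-2)}.$$

**Lemma 1.** For each $\beta\in(0,\pi/2)$, exactly one $q=q_\beta>1$ satisfies $\arg\mu_q=\alpha$. As $\beta\to0$,

$$\mu_q\to im,\quad \sigma\to\frac{2i}\pi,\quad \operatorname{Re}\mu_q\sim\operatorname{Re}\sigma\sim\frac{\epsilon^2}2\sim m\beta,\quad \mathcal A\to A_c,\quad \operatorname{Im}\mathcal A\sim c_0\beta .$$

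Moreover, $d\beta/dq\to1/m$ and $d\mathcal A/dq=O(|\log\beta|)$.

We measure eigenvalues in units of $\Delta$. The essential spectrum of the stationary state is then $[-\epsilon,0]\cup i[-1,1]$.

**Theorem 1.** Fix $A_0\in(0,A_c)$. For all sufficiently small $\beta>0$ there is a threshold $A_H=\operatorname{Re}\mathcal A+o(\beta)$ such that the linearization of the Ott–Antonsen equation at the stationary state has the following properties.

1. For $A_H\le A\le1$ it has no spectrum in $\operatorname{Re}\lambda>0$.
2. For $A_0\le A<A_H$ its spectrum in $\operatorname{Re}\lambda>0$ is one pair of simple non-real eigenvalues.
3. As $A\uparrow A_H$ this pair tends to $\pm i\omega_H$, where $1-\omega_H\sim\frac98\pi^2(4-\pi)^2\beta^2$.

To describe the oscillating states, let

$$I(\nu)=\int_{\{c\in[-1,1]:\,c>\nu\}}\sqrt{\frac{1-c^2}{c-\nu}}\,dc,\qquad \Psi(\nu)=I(\nu)+iI(-\nu).$$

The ratio $I(\nu)/I(-\nu)$ decreases from $\infty$ to $0$ on $(-1,1)$ and vanishes for $\nu\ge1$.

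**Theorem 2.** Fix $K>0$, and choose $\nu_1\in(-1,1)$ with $c_0I(\nu_1)/I(-\nu_1)>K$. For all sufficiently small $\beta>0$ there is a family of continuous solutions of (2)–(3), with $|z|\le1$ and period $2\pi$ in $\tau$, containing at least one solution for each value of a parameter $\nu\ge\nu_1$. It has the following properties.

1. As $\beta\to0$, uniformly over the family, $\Delta\to1/\pi$, $\omega=1+O(\beta^2)$ and
$$U=q\cos x+be^{-i\tau}+O(\beta^{1/2}|b|),\qquad q-1\sim m\beta,$$
$$\frac{A_H-A}{\beta}=c_0\frac{I(\nu)}{I(-\nu)}+o(1),\qquad |b|\sim3(4-\pi)\frac{|\Psi(\nu)|^3}{I(-\nu)}\,\beta .\tag{7}$$
2. For fixed $\beta$ and $\nu\to\infty$, we have $U\to q_\beta\cos x$, $A\to A_H$ and $\omega\to\omega_H$.
3. Every $A\in[A_H-K\beta,A_H)$ occurs in the family.
4. Fix $\nu\ne1$ and let $\beta$ be small enough. The coherent set consists of two main clusters and some secondary arcs. The main clusters are centred at $0$ and $\pi$, have half-width $\sim\sqrt{2m\beta}$, and rotate with mean frequency $-\Delta$. The secondary arcs lie within $O(\beta)$ of $\pm\pi/2$ and rotate with mean frequency $(\omega-1)\Delta$. There is one at each of these points if $\nu<1$, and there are two if $\nu>1$.

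Thus oscillating chimeras exist on an open set of parameters $(A,\beta)$. At the centres of the two main clusters,

$$R=\Delta\big[q\pm\operatorname{Re}(be^{-i\tau})+o(|b|)\big].$$

The clusters therefore strengthen and weaken in turn, as seen in [6], with a period tending to $2\pi^2$. The onset is abrupt. Since $I(-1)^2=32/9$, the amplitude $|b|$ reaches about $\frac{32}3(4-\pi)\beta$ while $A$ is still within $o(\beta)$ of $A_H$.

The value $A=0.995$ used in [6] exceeds $A_c$. For small $\beta$ it is on the stable side, which is consistent with the finite-size interpretation given there. Theorem 2 shows that this interpretation does not extend to all $A$.

## 4 Analysis

### The stationary state

*Proof of Lemma 1.* Taking $\eta$ as the integration variable gives

$$\langle g(\eta)\rangle=\frac2\pi\int\frac{g(\eta)\,\eta\,d\eta}{\sqrt{(1+\eta^2)(\epsilon^2-\eta^2)}}\tag{8}$$

along the path $-i\to0\to\epsilon$. Let $e_{\pm1}=\langle e^{\pm1}1_{e>0}\rangle$, and define $s_{\pm1}$ likewise. In terms of complete elliptic integrals of modulus $1/q$,

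$$s_{-1}=\frac{2\mathsf K}{\pi q},\quad e_{-1}=\frac{2\mathsf K'}{\pi q},\quad s_1=\frac{2q}\pi\big[\mathsf E-(1-q^{-2})\mathsf K\big],\quad e_1=\frac{2q}\pi\big[\mathsf E'-q^{-2}\mathsf K'\big].$$

Legendre's relation gives $e_{-1}s_1+e_1s_{-1}=2/\pi$, and (8) gives $e_1+e_{-1}>1$.

Put $M=i+\langle\eta\rangle$ and $\beta(q)=\pi/2-\arg M$. Since $q\,dM/dq=\langle\eta+1/\eta\rangle$,

$$q|M|^2\,\frac{d\beta}{dq}=e_1+e_{-1}-\frac2\pi>0 .$$

Also $M\to im$ as $q\to1$, and $\arg M\to0$ as $q\to\infty$. This proves existence and uniqueness.

As $q\to1$, (8) gives $e_1\sim\epsilon^2/2$, $e_{-1}\to1$ and $\langle1/|\eta|\rangle=O(|\log\epsilon|)$. At $q=1$ we have $s=|\sin x|$ and

$$\langle s\rangle=\Big\langle\frac1{1+s}\Big\rangle=\frac2\pi,\qquad\Big\langle\frac1{(1+s)^2}\Big\rangle=\frac4{3\pi}.\tag{9}$$

The remaining claims follow from these facts, from $\operatorname{Re}\sigma=\langle e/u^2\rangle$, and from $d(q^2\sigma)/dq=q\langle1/\eta\rangle$. ∎

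### The spectrum

*Proof of Theorem 1.* **Step 1: characteristic functions.** A perturbation $v$ obeys $\dot v=-\eta v+\frac12(V-z_q^2\bar V)$, where $V$ is obtained from $v$ by (3). This is a finite-rank perturbation of a multiplication operator. Since $\eta$ and $z_q^2$ are even and $\pi$-periodic, the modes $f_0=1$, $f_1=\cos x$ and $f_2=\sin x$ of $V$ decouple.

Write $F^*(\lambda)=\overline{F(\bar\lambda)}$ and $\Re F=(F+F^*)/2$. Put $\kappa_0=A$ and $\kappa_1=\kappa_2=1$. The spectrum in $\operatorname{Re}\lambda>0$ consists, with multiplicity, of the zeros of

$$D_j=(2\kappa_j\mu-P_j)(2\kappa_j\bar\mu-P_j^*)-T_jT_j^*,\qquad P_j=\Big\langle\frac{f_j^2}{\lambda+\eta}\Big\rangle,\quad T_j=\Big\langle\frac{f_j^2z_q^2}{\lambda+\eta}\Big\rangle .\tag{10}$$

We abbreviate $P=P_0$ and $T=T_0$.

For real $\lambda$, $D_j$ is the determinant of the real-linear map $c\mapsto(2\kappa_j\mu-P_j)c+T_j\bar c$. This map sends the basis $1,\ i-\lambda$ to twice

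$$\kappa_j\mu+i\Big\langle\frac{f_j^2}{(\eta-i)(\lambda+\eta)}\Big\rangle,\qquad (i-\lambda)\kappa_j\mu-i\Big\langle\frac{f_j^2}{\eta-i}\Big\rangle .$$

Integration by parts in $q\mu=\langle z_q\cos x\rangle$ gives $\mu=-i\langle\sin^2x/(\eta(\eta-i))\rangle$. Computing the determinants and continuing analytically, we obtain

$$\begin{aligned}
\tfrac14D_0&=A^2|\mu|^2-\frac{|\sigma|^2}{1+\lambda^2}+\Re\Big[\Big(\frac{i\bar\sigma}{\lambda+i}-A\bar\mu\Big)P\Big],\\
\tfrac14D_1&=q^{-2}\lambda\,\Re\big[\bar\mu\,(1+(i-\lambda)P)\big],\\
\tfrac14D_2&=-\lambda\,\Re\big[(\bar N+\lambda\bar\mu)Q\big].
\end{aligned}\tag{11}$$

Here

$$Q=\Big\langle\frac{\sin^2x}{\eta(\eta-i)(\lambda+\eta)}\Big\rangle,\qquad N=-i(2\mu-\sigma)\to N_0=2-\frac6\pi>0,\qquad \operatorname{Im}N=O(\epsilon^2).$$

**Step 2: small $\lambda$.** Deform the path in (8) through the fourth quadrant onto the rays $[\epsilon,\infty)$ and $-i[1,\infty)$. This gives $P=iL+H$, where

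$$L=\frac2\pi\int_\epsilon^\infty\frac{t\,dt}{(t+\lambda)\sqrt{(t^2+1)(t^2-\epsilon^2)}},\qquad H=\frac2\pi\int_1^\infty\frac{t\,dt}{(t+i\lambda)\sqrt{(t^2-1)(t^2+\epsilon^2)}}.$$

Let $(\lambda,\epsilon)\to0$ with $\operatorname{Re}\lambda\ge0$, and put $\Lambda=-\log(\epsilon+|\lambda|)$. The function $H$ is analytic and uniformly bounded near $\lambda=0$, and $H\to1$. We have $L=L^*$. Also $|L|\asymp\Lambda$, because the integrand of $L$ stays in one quadrant. Hence

$$\frac{D_0}{4L}\to\frac2\pi-Am>0,\qquad\frac{D_1}{4\lambda}\to m.$$

Since $q^2\sin^2x=\epsilon^2-\eta^2$, partial fractions give

$$q^2(\lambda+i)Q=i\langle\eta\rangle-\lambda P+\epsilon^2\frac{P(\lambda)-P(0)}\lambda=s_1-iJ+O(|\lambda|+\epsilon^2),$$

$$J=J^*=\frac2\pi\int_\epsilon^\infty\Big(\epsilon^2+\frac{\lambda(t^2-\epsilon^2)}{t+\lambda}\Big)\frac{dt}{t\sqrt{(t^2+1)(t^2-\epsilon^2)}} .$$

Both terms of this integrand stay in one quadrant, so $|J|\asymp\epsilon+|\lambda|\Lambda$. This dominates the error term, and $D_2/(4\lambda J)\to N_0$.

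There is therefore a fixed half-disc about $0$ in which, for small $\beta$, no $D_j$ has a zero other than $\lambda=0$.

**Step 3: convergence elsewhere.** By symmetry we may take $\lambda$ in the closed first quadrant. The Cauchy integrals in (10) have densities that are analytic in $s\in(0,1)$. They extend continuously to the imaginary axis away from $0$ and $i$. As $q\to1$ they converge locally uniformly away from these two points, including at infinity.

Near $i$ we set $\lambda=i\sqrt{1+\zeta^2}$. The open first quadrant in $\lambda$ corresponds to the open fourth quadrant in $\zeta$, and $1/(\lambda+\eta)=(\eta-\lambda)/(\zeta^2+u^2)$. For an even analytic function $g$,

$$\zeta\int_{-c}^c\frac{g(u)\,du}{\zeta^2+u^2}=g(i\zeta)\Big(\pi-2\arctan\frac\zeta c\Big)+\zeta\int_{-c}^c\frac{g(u)-g(i\zeta)}{\zeta^2+u^2}\,du .$$

The right side is analytic at $\zeta=0$. Hence $\zeta D_0$, $D_1$ and $\zeta D_2$ are analytic in a fixed disc about $\zeta=0$, and converge uniformly there. Since $\zeta P\to-2i/q$ as $\zeta\to0$ and $P^*(i)=\bar\sigma$,

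$$(\zeta D_0)\big|_{\zeta=0}=\frac{4i\bar\mu}q\,(A-\bar{\mathcal A}).\tag{12}$$

**Step 4: the limit $q=1$.** Marking limits by $\circ$, (11) gives

$$D_1^\circ=4m\lambda^2\Big\langle\frac{1-s}{\lambda^2+s^2}\Big\rangle,\qquad D_2^\circ=4\lambda^2\Big\langle\frac{s(N_0+ms)}{(1+s)(\lambda^2+s^2)}\Big\rangle,$$

$$\tfrac14D_0^\circ=A^2m^2+\Big\langle\frac s{\lambda^2+s^2}\Big(\frac2{\pi(1+s)}-Am\Big)\Big\rangle .\tag{13}$$

If $g>0$ on $(0,1)$, then $\lambda\langle g(s)/(\lambda^2+s^2)\rangle$ has positive real part for $\operatorname{Re}\lambda>0$ and on $i(0,1)$. It is also nonzero on $i(1,\infty)$, where the integrand has one sign. Moreover, $D_1^\circ$ and $\zeta D_2^\circ$ are nonzero at $\zeta=0$, and $D_j^\circ(\infty)=4\kappa_j^2m^2$. So for small $\beta$, $D_1$ and $D_2$ have no zeros with $\operatorname{Re}\lambda>0$.

For $D_0$, put $s_*=2A_c/A-1>0$ and $g=s/((1+s)(s_*+s))$. Then (13) becomes

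$$D_0^\circ=4Am\Big[\gamma+(\lambda^2+s_*^2)\Big\langle\frac g{\lambda^2+s^2}\Big\rangle\Big],\qquad\gamma=Am-\langle g\rangle .\tag{14}$$

We have $\gamma>0$, because $(1+s_*)g<1/(1+s)$ for $s<1$, while $(1+s_*)Am=2/\pi$.

The same positivity, applied to $\lambda D_0^\circ/(\lambda^2+s_*^2)$, excludes zeros in $\operatorname{Re}\lambda>0$ and on $i(0,1)$. If $s_*<1$, the value at the exceptional point $is_*$ is $4Am\gamma\ne0$.

For $\lambda=i\omega$ with $\omega>1$, the bracket in (14) is $\gamma+\langle g\,(\omega^2-s_*^2)/(\omega^2-s^2)\rangle$. If $A\ge A_c$, it is at least $\gamma$. If $A<A_c$, it increases from $-\infty$ to $Am$ with positive derivative, so it has one simple zero. Finally, (9), (12) and (14) give

$$\zeta D_0^\circ=4m(A-A_c)+\frac{4\zeta}{3\pi^2}+O\big(|\zeta|^2+|\zeta||A-A_c|\big).$$

Thus the limit problem has a single simple real zero $\zeta^\circ(A)$. It is positive for $A<A_c$ and passes through $0$ at $A_c$ with slope $-3\pi(\pi-2)$.

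**Step 5: the remaining zero.** By Hurwitz's theorem and compactness, for small $\beta$ the only possible zero of $D_0$ in the closed quadrant is the simple continuation $\zeta(A)$ of $\zeta^\circ(A)$. It is holomorphic in $A$ near $A_c$, and (12) gives $\zeta(\bar{\mathcal A})=0$. Therefore

$$\zeta(A)=\big(3\pi(\pi-2)+o(1)\big)(\bar{\mathcal A}-A)\qquad\text{as }(A,\beta)\to(A_c,0).$$

For real $A$ near $A_c$, its real part is strictly decreasing. It vanishes at one point $A_H=\operatorname{Re}\mathcal A+o(\beta)$, where $\zeta\sim-\frac{3\pi i}2(4-\pi)\beta$. This gives part 1 and the value of $\omega_H$. It also shows that

$$D_0(i\omega)=0\ \text{ with }0<\omega<1\quad\text{only if}\quad(A,\omega)=(A_H,\omega_H).\tag{15}$$

For $A<A_H$ we have $\operatorname{Re}\zeta(A)>0$. To prove $\operatorname{Im}\zeta(A)<0$, it suffices by continuity to show that $\zeta(A)$ is never real and positive.

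For $\omega>1$, put $a_\pm=2A\mu-P(\pm i\omega)$ and $t_\pm=T(\pm i\omega)$, so that $D_0(i\omega)=a_+\bar a_--t_+\bar t_-$. Only the coherent set contributes to the real parts of these four numbers. As $q\to1$,

$$\frac{\operatorname{Re}a_\pm}{e_1}\to2A-\frac1{\omega^2},\qquad\frac{\operatorname{Re}t_\pm}{e_1}\to\frac{\pm2\omega-1}{\omega^2},$$

$$\operatorname{Im}a_\pm\to2Am+\Big\langle\frac1{\pm\omega-s}\Big\rangle,\qquad\operatorname{Im}t_\pm\to\Big\langle\frac{1-s}{(1+s)(\pm\omega-s)}\Big\rangle .$$

By Step 3 it follows that, uniformly for bounded $\zeta\ge0$,

$$\frac{\zeta\operatorname{Im}D_0(i\omega)}{e_1}\to\frac{4\zeta}\omega\Big\langle\frac{A\omega^2-s^2/(1+s)}{\omega^2-s^2}\Big\rangle .$$

The limit is positive, also at $\zeta=0$, whenever $A\omega^2>1/2$.

This inequality holds at the zero of $D_0^\circ$. It is obvious for $A>1/2$. For $A\le1/2$, (13) gives $A^2m^2\ge2m(1-A)/(\pi\omega^2)$, so $A\omega^2>1$. Hence $\zeta(A)$ stays in the open fourth quadrant for $A_0\le A<A_H$, which proves parts 2 and 3. ∎

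### Response to a periodic mean field

Let $j(n)=0$ for odd $n$ and $j(n)=1$ for even $n$. We look for a mean field

$$U=q\cos x+p,\qquad p=\sum_{n\ne0}p_nf_{j(n)}(x)e^{in\tau},\qquad p_1=\rho>0,\quad p_{-1}=b .$$

For $\nu\ge\nu_1$ we use the scaling

$$\rho=\frac{\beta^2\hat\rho}{\nu+2},\qquad a=\frac\rho\beta,\qquad b=a\hat b,\qquad\sum_{|n|\ge2}|p_n|\le a\beta^{1/2},\qquad|q-q_\beta|\le\beta^{3/2}.\tag{16}$$

Here $(\hat\rho,\hat b)$ ranges over a fixed compact subset of $(0,\infty)\times\mathbb C$. Thus $p=O(a)$ and $a=O(\beta)$. For a periodic function $z=\sum z_n(x)e^{in\tau}$, put $Z_n=\langle f_{j(n)}z_n\rangle$.

**Lemma 2.** For small $\beta$ there are $\omega=1-\nu\rho+O(a^2)$ and a continuous $2\pi$-periodic solution $z$ of (2), both depending continuously on the data. The solution is even in $x$, and satisfies $|z|\le1$ and $z(x+\pi,\tau+\pi)=-z(x,\tau)$. Uniformly in the data and in $\nu$,

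$$Z_0=q\mu_q+O(a\beta|\log\beta|),\tag{17}$$

$$\sum_{|n|\ge2}\big|2Z_n-P_{j(n)}(in\omega)p_n+T_{j(n)}(in\omega)\bar p_{-n}\big|=O(a\beta),\tag{18}$$

$$2Z_{-1}=P(-i\omega)b-T(-i\omega)\rho+O(a\beta^{3/2}),\tag{19}$$

$$\pi Z_1=-i\big(\sqrt{2\rho}\,\Psi(\nu)+\bar b\big)+o(a).\tag{20}$$

*Proof.* We make (2) autonomous by a Möbius transformation that depends analytically on the data. All singular behaviour is then contained in the explicit function $\Xi$.

The vector fields $i\chi z+\frac12(V-\bar Vz^2)$, with $(\chi,V)\in\mathbb R\times\mathbb C$, form the Lie algebra of the Möbius group of the disc. We norm periodic functions by the sum of the moduli of their Fourier coefficients. Let $X_0$ be the field with $(\chi,V)=(1,u)$.

Let $Y(\tau)$ be a small periodic field such that $Y$ and $\partial_\tau Y$ have finite norm. The substitution $z=e^{Y(\tau)}(w)$ changes the right side of (2) analytically in $(p,Y)$. To first order it subtracts

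$$\mathcal LY=\omega\,\partial_\tau Y+X_0\,\partial_zY-Y\,\partial_zX_0 .$$

On the $n$th harmonic, $\mathcal L$ has eigenvalues $in\omega$ and $in\omega\pm\eta$. The implicit function theorem removes all components on which $\mathcal L$ is uniformly invertible. The resulting $Y$ is analytic in $p$, $q$, $\omega$ and $y=\cos x$.

By uniqueness, the construction commutes with $\tau\mapsto\tau+\pi$ and with $(y,\tau,z)\mapsto(-y,\tau+\pi,-z)$. The second symmetry gives the stated symmetry of $z$. By the first, a quadratic term in an odd harmonic must contain an even harmonic of $p$. So the nonlinear Taylor remainders in $p$, which are $O(a^2)$, are $O(a^2\beta^{1/2})$ in the odd harmonics.

**The zone $|y|\ge1/2$.** Here $|\eta|\le\sqrt3/2$, so every harmonic $n\ne0$ can be removed. Since $p$ has zero mean, the remaining constant field has $d=1+O(a^2)$ and $r=u+O(a^2)$. Take $z=e^Y(\xi)$ with $\xi=\Xi(d,r)$. By (5), $\xi-z_q=O(a^2/|\eta|)$, and therefore

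$$z=e^Y(z_q)+(\xi-z_q)+O(a^3/|\eta|).$$

The middle term is independent of $\tau$. Evaluating the linearized equation for $Y$ at $z_q$ shows that the part of $e^Y(z_q)$ linear in $p$ has harmonics

$$f_{j(n)}\,\frac{p_n-z_q^2\,\bar p_{-n}}{2(in\omega+\eta)},\qquad n\ne0.\tag{21}$$

Since $\langle1/|\eta|\rangle=O(|\log\beta|)$, all errors from this zone are within those claimed.

**The zone $|y|\le1/2$.** First move $z_q$ to the origin by $\mathcal M(w)=(w+z_q)/(1+\bar z_qw)$, and put $h=\mathcal M'(0)=1-|z_q|^2$. Then $X_0$ becomes $isw$, and $\mathcal L$ multiplies $\chi_n$ by $in\omega$ and $V_n$ by $i(n\omega-s)$. We remove everything except $\chi_0$ and $V_1$. The substitution $w=e^{i\tau}\xi$ then gives an autonomous equation with

$$d=s-\omega+O(a^2),\qquad hr=\rho-z_q^2\bar b+O(a^2\beta^{1/2}).\tag{22}$$

The errors are even analytic functions of $y$, and their derivatives in $y^2$ and $\omega$ obey the same bounds. We can therefore fix $\omega$ by the condition $d|_{y=0}=\nu\rho$. Set

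$$\xi=\Xi(d,r),\qquad z=\mathcal M\big(e^Y(e^{i\tau}\xi)\big).$$

At $|y|=1/2$ the period map is conjugate to a nontrivial rotation. Both constructions give its unique fixed point in the disc, so they agree.

By (22), $\partial d/\partial(y^2)\asymp-1$ and $|r|\le C(\rho+a|d|)$. Hence $|\xi|\le C[\min(1,\rho/|d|)+a]$, which gives

$$\int|\xi|\,dy=O(\beta),\qquad\int|y||\xi|^2dy=O(a\beta).\tag{23}$$

For the first bound, split the integral at $|y|=C\beta$. For the second, integrate with respect to $d$.

Let $g_l(\tau)$ be the Taylor coefficients of $\mathcal M\circ e^Y-\mathcal M$, which is holomorphic for $|w|\le2$. Then

$$z=\mathcal M(e^Y(0))+\big[\mathcal M(e^{i\tau}\xi)-z_q\big]+\sum_{l\ge1}g_l(\tau)e^{il\tau}\xi^l .$$

- The first term is $z_q$, plus the harmonics (21) with $n\ne1$, plus a Taylor remainder of the kind estimated above.
- The second is $h\xi e^{i\tau}$, plus harmonics $n\ge2$ of total size $O(|y||\xi|^2)$.
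- The third is $O(a|\xi|)$. Its harmonic $-1$ involves only harmonics $n\le-2$ of the $g_l$, so it is $O(a\beta^{1/2}|\xi|)$.

Together with (23), this proves (17)–(19).

**The resonant harmonic.** Up to an error $O(a\beta)$, $Z_1$ is the average of the function equal to $h\xi$ for $|y|\le1/2$ and to (21) elsewhere.

For $\beta^{3/4}\le|y|\le1/2$ we have $d=(s-1)(1+o(1))$ and $r/d=o(1)$. So on the whole set $|y|\ge\beta^{3/4}$ this function equals

$$-\frac{\bar b\,(1+o(1))}{2(\eta-i)}+O(\rho/y^2).$$

It contributes $-\sigma\bar b/2+o(a)=-i\bar b/\pi+o(a)$.

For $|y|\le\beta^{3/4}$, define a coordinate $v$, with the sign of $y$, by $d=\nu\rho-v^2$. The neighbourhoods of the two points $x=\pm\pi/2$ together contribute

$$\frac i\pi\int F\,k(d,|r|)\,dv,\qquad F=hr\,|dx/dv| .$$

Here $r=\rho(1+O(\beta^{1/2}))$ and $F=\sqrt2\rho(1+O(\beta^{1/2}))$. As a function of $d$, $F$ has Lipschitz constant $O(a)$. We make three replacements.

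First, replace $k(d,|r|)$ by $k(d,\rho)$. By (5), the error is at most

$$C\beta^{1/4}\int\frac{\rho^2\,dv}{\max(|d|,\rho)^2}=O(a\beta^{1/4}).$$

For $\nu\le2$ the integral is $O(\sqrt\rho)=O(a)$. For $\nu\ge2$ it is $O(\rho/v_0)=O(a)$, because $|d|\ge v_0\big||v|-v_0\big|$ with $v_0=\sqrt{\nu\rho}\asymp\beta$.

Second, replace $F$ by its value where $|d|$ is smallest. Since $|d||k|\le1$, the error is $O(a\beta^{3/4})$.

Third, extend the integral to $\mathbb R$. The error is $O(\rho\beta^{-3/4})=O(a\beta^{1/4})$.

Finally, (4) gives

$$\int_{\mathbb R}k(\nu\rho-v^2,\rho)\,dv=-\frac1{\sqrt\rho}\int_{-1}^1\frac{\sqrt{1-c^2}\,dc}{\sqrt{c-\nu-i0}}=-\frac{\Psi(\nu)}{\sqrt\rho}.$$

Since $\sqrt\rho\,\Psi(\nu)=O(a)$, this proves (20). ∎

### Self-consistency

*Proof of Theorem 2.* We first check the monotonicity stated before the theorem. For $|\nu|<1$,

$$I(\nu)=(1-\nu)\int_0^1\sqrt{\frac{1-t}t}\sqrt{1+\nu+(1-\nu)t}\;dt .$$

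Hence $(\log I)'(\nu)\le-\frac1{1-\nu}+\frac1{2(1+\nu)}$. Adding the same inequality at $-\nu$ shows that $I(\nu)/I(-\nu)$ is strictly decreasing. Its limits follow from $I(1)=0<I(-1)$.

**Part 1.** Take $z$ from Lemma 2. Set $\mu=Z_0/q$, $A=A_H-\beta\hat A$ and $\Delta=A|\mu|$, with $\hat A$ bounded. By the symmetries of $z$, it remains to solve

$$\arg Z_0=\alpha,\qquad\kappa_{j(n)}\,\mu\,p_n=Z_n\quad(n\ne0).\tag{24}$$

Put $\hat q=(q-q_\beta)/\beta^{3/2}$ and $\hat p=(p_n)_{|n|\ge2}/(a\beta^{1/2})$. Below, each $o(1)$ is a continuous function of $\nu$ and the unknowns that tends to zero uniformly as $\beta\to0$.

By (17) and Lemma 1, the first equation takes the form $\hat q=o(1)$.

For $n\ge2$, the equations for $(p_n,\bar p_{-n})$ have a linear part with determinant $D^\circ_{j(n)}(in)+o(1)$, evaluated at $A=A_c$. By Step 4 this is bounded away from zero uniformly in $n$. So (18) puts these equations in the form $\hat p=o(1)$ in $\ell^1$.

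For $n=-1$ we use

$$P(-i\omega)=\sigma+O(\beta^2),\qquad T(-i\omega)\to-\frac{2i}{3\pi},\qquad\mathcal A(q)=A_H+ic_0\beta+o(\beta).$$

These follow from (6), (9), Lemma 1 and Theorem 1. For $n=1$ we use $A\mu\rho=o(a)$. With $\psi=\sqrt{\nu+2}\,\Psi(\nu)$, (19) and (20) give

$$(\hat A+ic_0)\,\hat b=-\frac{A_c}3+o(1),\qquad\overline{\hat b}=-\sqrt{2/\hat\rho}\;\psi+o(1).\tag{25}$$

Since $\psi\to i\pi/2$ as $\nu\to\infty$, the values of $\psi$ for $\nu\ge\nu_1$ lie in a compact subset of the open upper half-plane.

Drop the errors in (25) and eliminate $\hat b$. What remains is a nonsingular real linear system for $\hat A$ and $\sqrt{\hat\rho}$, with solution

$$\hat A=c_0\frac{\operatorname{Re}\psi}{\operatorname{Im}\psi},\qquad\sqrt{\hat\rho/2}=\frac32(4-\pi)\frac{|\psi|^2}{\operatorname{Im}\psi}.\tag{26}$$

This solution is nondegenerate, uniformly in $\nu$.

Let $X$ consist of $\hat q$, $\hat p$ and the deviation of $(\hat A,\hat\rho,\hat b)$ from this solution. By the inverse function theorem, (24) becomes

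$$X=\mathcal F(\nu,X)$$

on a fixed small closed ball in $\mathbb R^5\times\ell^1$. The map $\mathcal F$ is continuous and uniformly $o(1)$. For bounded $\nu$ its range is relatively compact, because (2) bounds $\sum n^2|Z_n|^2$ and because $P_j(in\omega)$ and $T_j(in\omega)$ are $O(1/|n|)$.

We now use the Leray–Schauder continuation theorem [15]. It states that if a continuous map from $[\nu_1,\nu_2]$ times a closed ball into the interior of the ball has relatively compact range, then its fixed points contain a connected set meeting both $\nu=\nu_1$ and $\nu=\nu_2$.

This applies for every $\nu_2$. We take the family to be the set of all fixed points. Each has $X=o(1)$, so (16), (25) and (26) give (7). Also $\Delta\to A_cm=1/\pi$.

**Part 2.** Fix $\beta$ and take any sequence of solutions with $\nu\to\infty$. Then $a\to0$, and (17) gives $q\to q_\beta$ and $\mu\to\mu_{q_\beta}$. Along a subsequence, $A$, $\hat b$ and $\hat\rho$ converge, and $\omega\to\omega_\infty=1-\beta^2\lim\hat\rho\in(0,1)$.

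By dominated convergence, $\int|\xi|\,dy\to0$. The remainders in the harmonics $\pm1$ in the proof of Lemma 2 are $O(a^2+a\int|\xi|\,dy)$, hence $o(a)$ along the sequence.

It remains to pass to the limit in $h\xi/a=i(hr/a)\,k(d,|r|)$. By (22), $d$ and $r/a$ converge in $C^1$. The function $d$ has simple zeros $\pm y_0$ that stay away from $0$, and $r_0=|r(y_0)|\asymp a$. By (5),

$$|k(d,|r|)-k(d,r_0)|\le\frac{Ca}{|d|^{1/2}\max(|d|,r_0)},$$

and the integral of the right side is $O(a^{1/2})$. By (4), $k(d,r_0)$ tends to $1/(2(d+i0))$ when integrated against uniformly Lipschitz functions.

After division by $a$, both harmonics $\pm1$ therefore converge to the linear response (21), taken as a boundary value from $\operatorname{Re}\lambda>0$. The limit of $(\rho,\bar b)/a$ has first entry $\beta\ne0$, and it solves the linear system with determinant $D_0(i\omega_\infty)$. By (15), $A\to A_H$ and $\omega_\infty=\omega_H$.

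**Part 3.** At $\nu=\nu_1$, (7) gives $A<A_H-K\beta$. By part 2, all solutions with sufficiently large $\nu$ have $A$ arbitrarily close to $A_H$. The connected sets of solutions found above take every intermediate value.

**Part 4.** In each zone, the coherent set is $\{|d|\le|r|\}$.

For $|y|\ge1/2$ we have $|r|-d=q|y|-1+O(a^2)$ in $C^1$, and $q-1\sim m\beta$. This gives the two main clusters and their width. On them $z=\pm i+o(1)$, so $z$ does not wind and the mean frequency is $-\Delta$.

For $|y|\le1/2$, the functions $d\pm|r|$ are strictly decreasing in $y^2$, with slope of order one. At $y=0$ they equal $\rho(\nu\pm1+o(1))$. This gives one arc near each of $\pm\pi/2$ if $|\nu|<1$, and two if $\nu>1$. On these arcs $z$ winds once per period, so the mean frequency is $(\omega-1)\Delta$. ∎

## 5 Conclusion

For phase lag near $\pi/2$, the stationary two-cluster chimera on the cosine ring changes spectral stability at a threshold close to $A=1/(\pi-2)$. Exact oscillating chimeras of the infinite system bifurcate from it, with no delay, heterogeneity or finite-size fluctuation. Their amplitude is set by resonant oscillators midway between the two clusters, which lock into secondary coherent regions.

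The proofs do not give an explicit range of $\beta$, and Theorem 1 concerns spectral stability within the Ott–Antonsen equation. We have not determined the stability of the oscillating states, or treated the open chain also studied in [6].
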